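\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\Julia}{\mathcal{J}}
\newcommand{\Fatou}{\mathcal{F}}
\newcommand{\Pole}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\operatorname{mod}}

\title{McMullen-like mappings beyond the arithmetic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garijo and Godillon proved that a hyperbolic postcritically finite polynomial and a pole data give rise to a McMullen-like mapping if and only if they satisfy an arithmetic condition extending $1/n+1/d<1$. Their definition prescribes the route along which the critical orbits escape. We ask only that these orbits escape, and we solve the resulting existence problem for rational maps with connected Julia set, without any hyperbolicity assumption. The poles may have any orders, may share a Fatou domain, and may lie in non-periodic domains. The cycles carrying poles must be attracting, and the arithmetic condition is required exactly on the cycles that carry only one pole, of order one. We also extend the original criterion to the same class of maps. As an application, a cubic rational map whose critical points are all attracted to one fixed point has a Julia set which is connected or a Cantor set. This removes the possible exception in a theorem of Hu and Etkin.
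\end{abstract}

\tableofcontents

\section{Introduction}

A rational map $f$ splits the Riemann sphere $\CC$ into its Fatou set $\Fatou(f)$, where the iterates form a normal family, and its Julia set $\Julia(f)$. The components of $\Fatou(f)$ are called Fatou domains. We use freely the basic theory in \cite{Bea,CG,Mil}, including Sullivan's theorem that every Fatou domain is eventually periodic.

McMullen \cite{McM} discovered that the Julia set of $z^n+\lambda/z^d$ is a Cantor set of circles when $1/n+1/d<1$ and $\lambda\neq0$ is small. For these parameters the free critical points lie in an annulus. This annulus is mapped onto the \emph{trap door}, the Fatou domain of the pole, and from there onto the immediate basin of infinity (see also \cite{DLU}). Similar perturbations of $z^n+c$ were studied in \cite{BDGR,GMR}.

Garijo and Godillon \cite{GG} unified these examples. They start from a hyperbolic postcritically finite polynomial and put one pole in each of some periodic Fatou domains. A \emph{McMullen-like mapping} has a critical annulus around each trap door, and a critical orbit must fall through a trap door the first time it reaches a domain with a pole. Their main theorem says that such a mapping exists if and only if an inequality, recalled as \eqref{star} below, holds on every cycle.

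Later work has gone in two directions. Wang and Yang \cite{WY} perturbed maps that need not be hyperbolic or polynomial, adding to an attracting cycle one pole that satisfies \eqref{star}. Luo \cite{Luo} described hyperbolic maps with finitely connected Fatou domains by tree mapping schemes. His realization theorem, like the earlier one of Cui and Tan \cite{CT}, takes a complete combinatorial model as input, and does not say for which pole data a model exists.

Our goal is to find out whether the arithmetic condition is a restriction on the poles, or only on the route imposed on the critical orbits. We keep the trap doors, and we keep the requirement that the original Julia set survive as a Julia component. Of the critical orbits we ask only that they escape. We call the resulting maps \emph{weakly McMullen-like}.

Our main result, Theorem A, determines all the pole data that they realize. The arithmetic condition disappears on every cycle with at least two poles, counted with multiplicity. For instance, $1/n+1/d=1$ for the quartic map
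\[
z^2+\eps\,(1-\eps/z)^2 .
\]
Yet for small $\eps>0$ all its critical points escape, and its Julia set contains a Cantor set of circles. On a cycle with a single simple pole the condition remains necessary, whatever the critical orbits do on their way out. This is the harder half of the theorem, because no multicurve is given in advance.

Section \ref{sec:def} contains the definitions. In Section \ref{sec:exist} we state and prove Theorem A, together with Theorem B, which is the criterion of \cite{GG} for non-hyperbolic and non-polynomial maps. Necessity is proved by estimates on moduli, and sufficiency by quasiconformal surgery. Section \ref{sec:ex} treats the quartic example and completes the dichotomy of Hu and Etkin \cite{HE} for cubic maps.

\section{Definition of a weakly McMullen-like mapping and properties}\label{sec:def}

\subsection{Definition of a weakly McMullen-like mapping}

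Let $g$ be a rational map of degree at least $2$ with connected Julia set. Its Fatou domains $U$ are simply connected, and we write $n(U)=\deg(g|_U)$. The \emph{degree} $N$ of a cycle of Fatou domains is the product of the $n(U)$ along the cycle. Attracting includes super-attracting.

\begin{defn}[Extension]
A rational map $f$ is an extension of $g$ if there is a quasiconformal homeomorphism $\varphi$ of $\CC$ such that $f\circ\varphi=\varphi\circ g$ near $\Julia(g)$, and $K=\varphi(\Julia(g))$ is a connected component of $\Julia(f)$.

The components $V=\varphi(U)$ of $\CC\setminus K$ are called sides. We put $V^+=\varphi(g(U))$ and $n(V)=n(U)$. Cycles of sides are the cycles of $V\mapsto V^+$.
\end{defn}

Fix an attracting periodic Fatou domain $U_\infty$ of $g$, which will receive the escaping orbits, and put $V_\infty=\varphi(U_\infty)$. For a polynomial one takes the basin of infinity.

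\begin{defn}[Pole data]
A pole data $\Pole$ assigns to finitely many Fatou domains $U$ of $g$ a finite list of positive integers, the orders of the poles in $U$. No pole is assigned to $U$ if $U$ belongs to the cycle of $U_\infty$ or if $g(U)=U_\infty$. A cycle is charged if one of its domains has a pole.
\end{defn}

\begin{defn}[Weakly McMullen-like mapping]\label{def:weak}
A weakly McMullen-like mapping of type $(g,\Pole)$ is a rational map $f$ with the following properties.
\begin{description}
\item[(i)] $f$ is an extension of $g$.
\item[(ii)] If a side $V$ has no pole, then $f(V)=V^+$.
\item[(iii)] If $V$ has poles of orders $d_1,\dots,d_k$, then $V\cap f^{-1}(V_\infty)$ consists of $k$ simply connected domains, the trap doors, which cover $V_\infty$ with degrees $d_1,\dots,d_k$.
\item[(iv)] Every critical orbit that meets a side of a charged cycle eventually falls into $V_\infty$.
\end{description}
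\end{defn}

Call $\Pole$ \emph{elementary} if only periodic domains have poles, and each has at most one.

\begin{defn}[McMullen-like mapping]\label{def:strict}
Let $\Pole$ be elementary. A weakly McMullen-like mapping of type $(g,\Pole)$ is McMullen-like if it also satisfies the following.
\begin{description}
\item[(v)] In each side $V$ with a pole, the critical points outside the trap door $T$ lie in an annulus which separates $\overline T$ from $\partial V$ and is mapped properly onto a simply connected subdomain of $V^+$.
\item[(vi)] If the orbit of a critical value meets a side with a pole, then its first such point lies in a trap door.
\end{description}
\end{defn}

For a hyperbolic postcritically finite polynomial this is the class defined in \cite{GG}. There the conjugacy is only assumed on the Julia set, and (i) is obtained in the proof of \cite[Theorem 1]{GG}.

\subsection{Properties of the sides}

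Let $f$ be an extension of $g$ and let $V$ be a side. A curve or a domain $W\Subset V$ \emph{surrounds} a set if that set is disjoint from $W$ and from the component of $\CC\setminus W$ containing $K$. The \emph{fill} $\widehat W$ of a domain $W\Subset V$ is the union of $W$ and of all the points it surrounds. It is a simply connected domain. Disjoint domains have nested or disjoint fills.

Let $K$ be a continuum in $\Julia(f)$. By the usual separation theorem for plane compacta, $K$ is a component of $\Julia(f)$ if and only if
\begin{equation}\label{curves}
\parbox{0.82\textwidth}{every compact subset of a component of $\CC\setminus K$ is separated from $K$ by a Jordan curve in $\Fatou(f)$.}
\end{equation}

\begin{lem}\label{lem:count}
For every side $V$ there is an integer $d(V)\geqslant0$ such that each point outside $V^+$ has $d(V)$ preimages in $V$, and each point of $V^+$ has $n(V)+d(V)$, counted with multiplicity. Moreover $\deg f=\deg g+\sum_V d(V)$.
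\end{lem}

\begin{proof}
By the conjugacy there are Jordan curves $\gamma\subset V$ and $\gamma^+\subset V^+$, as close to the boundaries as we like, such that the annulus between $\gamma$ and $\partial V$ covers the annulus between $\gamma^+$ and $\partial V^+$ with degree $n(V)$. By the argument principle, the number of preimages inside $\gamma$ is constant on each side of $\gamma^+$, and jumps by $n(V)$ across it. This gives the first claim. For the second, count the preimages of a generic point of $K$.
\end{proof}

If $d(V)=0$, then $f:V\to V^+$ is proper. For a weakly McMullen-like mapping, $d(V)$ is the sum of the orders of the poles in $V$.

\begin{lem}\label{lem:noperiodic}
If $f$ is weakly McMullen-like, then no side of a charged cycle contains a periodic Fatou domain of $f$.
\end{lem}

\begin{proof}
Let $W$ be a periodic Fatou domain in such a side $V$. By (ii), the sides in the cycle of $V_\infty$ form a cycle of Fatou domains, which is not that of $W$. If $W$ is attracting or parabolic, its cycle contains a critical point, and this contradicts (iv).

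If $W$ is a rotation domain, then $\partial W$ lies in the closure of the critical orbits. By (iv), these orbits have finitely many points in $V$, all in $\Fatou(f)$. Hence $W=V$. But some iterate maps $V$ onto a side with a pole, and that side contains preimages of $K$.
\end{proof}

\section{Existence of weakly McMullen-like mappings}\label{sec:exist}

\subsection{The arithmetic condition: Theorems A and B}

Consider a cycle $(U_j)_{j\in\mathbb Z/p\mathbb Z}$ with $n_j=n(U_j)$, and with at most one pole in each $U_j$, of order $d_j$. The arithmetic condition of \cite{GG} for this cycle is
\begin{equation}\label{star}
\prod_j\mu_j<1,\qquad
\mu_j=\begin{cases}1/n_j+1/d_j&\text{if $U_j$ has a pole,}\\ 1/n_j&\text{otherwise.}\end{cases}
\tag{$\star$}
\end{equation}
If the cycle has only one pole, of order $d$, in a domain $U$, then \eqref{star} reads $1+n(U)/d<N$.

\begin{thmA}
Let $g$ be a rational map with connected Julia set and an attracting domain $U_\infty$, and let $\Pole$ be any pole data. A weakly McMullen-like mapping of type $(g,\Pole)$ exists if and only if
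\begin{enumerate}
\item every charged cycle is attracting, and
\item \eqref{star} holds for every cycle that carries exactly one pole, of order $1$.
\end{enumerate}
If $g$ is hyperbolic, the mapping can be chosen hyperbolic.
\end{thmA}

\begin{thmB}
Let $g$ be as above and let $\Pole$ be elementary. A McMullen-like mapping of type $(g,\Pole)$ exists if and only if every charged cycle is attracting and satisfies \eqref{star}.
\end{thmB}

Theorem B contains the main theorem of \cite{GG}.

\begin{rem}\label{rem:two}
Since $n(U)$ divides $N$, an attracting cycle with one simple pole in $U$ violates \eqref{star} in just two cases: $n(U)=N$, or $n(U)=1$ and $N=2$. For hyperbolic $g$ these are the only obstructions in Theorem A. For example, take $z^2-1$ with a simple pole in each of its two bounded periodic domains. The product in \eqref{star} equals $3$, and a weakly McMullen-like mapping exists. With only one of the two poles, none exists.
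\end{rem}

\begin{rem}
Parabolic cycles cannot be charged because the conjugacy holds on a neighborhood of $\Julia(g)$. We do not study what happens to them under a conjugacy defined on $\Julia(g)$ alone.
\end{rem}

\subsection{Obstructions: necessity in Theorem A}

By Lemma \ref{lem:noperiodic}, necessity follows from the next statement, which assumes nothing about trap doors or critical orbits.

\begin{pro}\label{pro:obstruction}
Let $f$ be an extension of $g$, and let $V_0,\dots,V_{p-1}$ be a cycle of sides containing no periodic Fatou domain of $f$. Then the corresponding cycle of $g$ is attracting, and $\sum_j d(V_j)\geqslant1$. If this sum equals $1$, with $d(V_0)=1$, then $n(V_0)+1<N$.
\end{pro}

\begin{proof}
The first claim is proved as in \cite{WY}. A parabolic or Siegel cycle contains a petal or an annulus which is forward invariant under $g^p$, and whose orbit stays where the conjugacy holds. Its image under $\varphi$ would lie in a periodic Fatou domain of $f$. So the cycle is attracting, and $N\geqslant2$. If all the $d(V_j)$ vanished, the $V_j$ would themselves be periodic Fatou domains.

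Every Fatou domain $W\subset V_j$ is relatively compact in $V_j$. Otherwise $W$ would contain every Jordan curve in $\Fatou(f)\cap V_j$ that surrounds a point of $W$. By \eqref{curves}, it would then be the only Fatou domain in $V_j$ accumulating on $\partial V_j$. The same would hold for $f(W)$ in $V_{j+1}$, so $W$ would be periodic.

Now suppose that $d(V_0)=1$ and that the other $d(V_j)$ vanish. Write $V=V_0$, $n=n(V)$ and
\[
T=\{z\in V: f(z)\notin V_1\},\qquad A=V\setminus T.
\]
By Lemma \ref{lem:count}, $f$ maps a neighborhood of $T$ conformally onto a neighborhood of $\CC\setminus V_1$. So $T$ is a continuum with connected complement, $\partial T\subset\Julia(f)$, and $A$ is an annulus. The map $f:A\to V_1$ is proper, with degree $n$ at the outer end and degree $1$ at the inner end. Put $\Phi=f^p:A\to V$. By Sullivan's theorem and our hypothesis,
\begin{equation}\label{exit}
\text{the $\Phi$-orbit of every Fatou domain in $V$ ends in $T$.}
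\end{equation}
We must exclude the two cases of Remark \ref{rem:two}.

\medskip\noindent\textbf{Case 1: $n=N$.}
Here $f^{p-1}:V_1\to V$ is conformal, so $\Phi$ has degree $1$ at the inner end of $A$. Call a Fatou domain $X\subset V$ \emph{nested} if it is surrounded by a component $X'$ of $\Phi^{-1}(X)$.

\smallskip\noindent\emph{Step 1: nested domains exist.}
Using $\varphi$ and a Riemann map, identify $V$ with the unit disk, so that on a collar $C=\{\rho<|z|<1\}$ the map $\Phi$ is a Blaschke product $b$ of degree $n$ fixing $0$. We may assume that $C$ contains no critical value of $b$. By the Schwarz lemma, $b^{-1}(C)\subset C$.

Choose a Fatou curve surrounding $\{|z|\leqslant\rho\}$, and then a Fatou curve surrounding the closure of the Fatou domain of the first. The second curve lies in a Fatou domain $X\subset C$ that surrounds $0$. Then $X'=b^{-1}(X)$ is connected and surrounds $0$, and $\sup_{X'}|z|>\sup_X|z|$. So $X'$ surrounds $X$.

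\smallskip\noindent\emph{Step 2: an inverse branch.}
Let $X$ be nested, and let $\Omega$ be the component of $\Phi^{-1}(\widehat X)$ containing $X'$. If $\Omega$ were simply connected, it would contain $\widehat X$. Then $\widehat X$ would be forward invariant, contrary to \eqref{exit}. By the maximum principle, a Jordan curve in $\Omega$ that does not surround $T$ bounds a disk in $\Omega$. Hence $\Omega$ is an annulus surrounding $T$. Let $S$ be the component of $\CC\setminus\Omega$ containing $T$. Note that $\partial S\subset\Julia(f)$.

Take a Jordan curve $c\subset X$ surrounding a large compact part of $\widehat X$. The preimage in $\Omega$ of the disk bounded by $c$ is an annulus. Let $c'$ be its inner boundary. The annulus between $c$ and $\partial V$ has a preimage component just inside $c'$. This component reaches an end of $A$, and it can only reach the inner one. So it has degree $1$, and it is the annulus between $T$ and $c'$.

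Letting $c$ exhaust $\widehat X$, we obtain a branch of $\Phi^{-1}$,
\[
\Psi:V\setminus\widehat X\longrightarrow S\setminus T,
\]
which is bijective and extends univalently to a neighborhood. The curves $c'$ shrink to $S$. They lie in one Fatou domain $X^-$, with $\Phi(X^-)=X$, and $S$ is a component of $\CC\setminus X^-$.

Since $X'$ surrounds $X$, either $X\subset\Omega$ or $X\subset S$. In the first case $\Phi(X)\subset\widehat X$ and $\Phi(X)\neq X$. So $X$ surrounds $\Phi(X)$, and $\Phi(X)$ is again nested. By \eqref{exit} this cannot go on forever. We may therefore assume that $X\subset S$.

\smallskip\noindent\emph{Step 3: the orbit of the fill.}
Put $B_1=\widehat X$, and $B_{j+1}=\Phi(B_j\setminus T)$ as long as $B_j\subset S$. These sets are pairwise disjoint, because $\Phi$ is injective on $S\setminus T$ and omits $B_1$ there. By \eqref{exit} there is a first index $q$ with $B_q\not\subset S\setminus T$. For $j\leqslant q$, the set $B_j$ is the fill of $X_j=\Phi^{j-1}(X)$. There are three possibilities.
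\begin{itemize}
\item[(a)] $X_q\subset T$. Put $m=q+1$. Then $B_m=\emptyset$.
\item[(b)] $X_q\not\subset S$. Put $m=q$. The fill $B_m$ is disjoint from $B_1$, and hence from $X^-\cup S$.
\item[(c)] $X_q\subset S\setminus T$ and $X_q$ surrounds $T$. Put $m=q+1$. Then $B_m=V\setminus Z$, where $Z$ is the component of $\CC\setminus X_m$ containing $B_1$. We have $X_m\neq X^-$, since $X$ is not periodic. Both domains surround $B_1$, so either $X_m\subset S$ or $X^-\cup S\subset Z$.
\end{itemize}
Set
\[
E=S\setminus(B_1\cup\dots\cup B_{m-1}),\qquad E'=V\setminus(B_1\cup\dots\cup B_m),
\]
so that $\Phi(E\setminus T)=E'$. If $X_m\subset S$ in case (c), then $Z\subset S$. In that event $E$ is disjoint from $T$, contains $X_m$, and satisfies $\Phi(E)=E'\subset E$. This contradicts \eqref{exit}.

In all the remaining cases $B_m$ is a connected set, possibly empty, disjoint from $X^-\cup S$. Thus $E\subset E'$, and we can choose an annulus $R\Subset X^-$ that surrounds $S$ but not $B_m$. Since $R\subset E'\setminus E$ and $\Psi(E')\subset E$, the annuli $R_k=\Psi^k(R)$ are defined for all $k\geqslant0$ and are pairwise disjoint. They have the same modulus, and none of them surrounds $B_m$.

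We claim that each $R_k$ surrounds one of $B_1,\dots,B_{m-1}$. This is true for $k=0$. Suppose that $R_k$ surrounds some $B_j$ but not $B_1$. Then $\Psi$ is univalent on $\widehat{R_k}$, so $R_{k+1}$ surrounds $B_{j-1}$. Suppose instead that $R_k$ surrounds $B_1$. Then $\Psi$ sends the part of $V$ outside $R_k$ to the inside of $R_{k+1}$. So $R_{k+1}$ surrounds $T\cup\Psi(B_m)$, which contains $B_{m-1}$. This proves the claim.

Hence infinitely many disjoint annuli of equal modulus separate the same $B_j$ from $K$. This contradicts Gr\"otzsch's inequality.

\medskip\noindent\textbf{Case 2: $n=1$ and $N=2$.}
We add up moduli of annuli, in the spirit of Shishikura's trees \cite{Sh2}, and use the familiar first entry argument from the theory of puzzles. Consider the two proper maps of degree $2$
\[
M=f:A\to V_1,\qquad Q=f^{p-1}:V_1\to V.
\]
In this case, orbits and iterated preimages refer to $Q$ and $M$ applied alternately. The map $Q$ has one critical point, and $M$ has two critical values $v_1,v_2$. If a simply connected domain in $V_1$ does not contain both $v_i$, then the components of its preimage under $M$ are simply connected. An annulus surrounding both $v_i$ has two conformal preimages under $M$, and both surround $T$.

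\smallskip\noindent\emph{Step 1: a family of annuli.}
By \eqref{curves}, some Fatou domain in $V_1$ has both $v_i$ in its fill. By \eqref{exit}, its orbit contains a last domain $X$ with this property. At each later step the fill of a domain is mapped into the fill of its image. So all of $\widehat X$ lands in $T$ at the same time. In particular, no point of $\widehat X$ returns to $\widehat X$.

The critical orbits have finitely many points in $X$. Choose an annulus $R\Subset X$ that avoids them and surrounds $v_1$ and $v_2$, and put $\Delta=\widehat R\setminus R$. Let $\mathcal R$ consist of $R$ and all the components of its iterated preimages. These are pairwise disjoint annuli, and the orbit $\Delta_0=\Delta,\Delta_1,\dots$ meets none of them.

Let $a$ be the total modulus of the members of $\mathcal R$ that surround $\Delta$. It is finite by Gr\"otzsch's inequality. Pulling back by $M$, we see that the members of $\mathcal R$ surrounding $T$ have total modulus at least $2a$.

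\smallskip\noindent\emph{Step 2: first entry.}
Let $L\in\mathcal R$ surround $T$. Since $\Delta$ lands in $T$, there is a first time $\tau$ with $\Delta_\tau\subset\widehat L$. Pull $D_\tau=\widehat L$ back along the orbit, to domains $D_t\supset\Delta_t$ for $0\leqslant t\leqslant\tau$. By minimality of $\tau$, no $D_t$ with $t>0$ contains $\Delta$. It follows by descending induction that every pullback by $M$ is conformal, and that every $D_t$ is the fill of some $L_t\in\mathcal R$.

The domains $D_t$ are pairwise disjoint. Indeed, if $D_s$ meets $D_t$ with $s<t$, then one contains the other. If $D_s\subset D_t$, then $\Delta$ enters $\widehat L$ at time $s+\tau-t<\tau$, which is impossible. If $D_t\subset D_s$, then $D_s$ is mapped into itself, and $\Delta$ never lands in $T$.

So at most one $D_t$ contains the critical point of $Q$. Hence the annulus $L^*=L_0$, which surrounds $\Delta$, satisfies
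\[
\md L^*\geqslant\tfrac12\md L .
\]
Disjointness also shows that $L$ is the first forward image of $L^*$ that surrounds $T$. So $L\mapsto L^*$ is injective. Finally $L^*\neq R$, because no point of $R$ returns to $R$. Summing over $L$ gives
\[
a-\md R\geqslant\tfrac12\cdot2a=a,
\]
a contradiction.
\end{proof}

\subsection{Construction: sufficiency in Theorem A}\label{sec:construction}

We use the surgery principle \cite{Sh1,BF} in the following form. Suppose that a quasiregular self-map of $\CC$ is holomorphic outside a compact set that each orbit visits a uniformly bounded number of times. Then it is quasiconformally conjugate to a rational map.

A standard surgery in the attracting basins (\cite{McM}, \cite[\S VI.5]{CG}, used in the same way in \cite{WY}) replaces $g$ by a map that is quasiconformally conjugate to it near the Julia set and has the following property. Each component $U$ of an attracting basin has a \emph{center} $c_U$, with $g(c_U)=c_{g(U)}$, and no critical point other than possibly $c_U$. We assume this from now on, and we put the center of $U_\infty$ at $\infty$.

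Let $U_0,\dots,U_{p-1}$ be a charged cycle. Since $N\geqslant2$, there are affine coordinates centered at the points $c_{U_j}$ in which $g(z)=z^{n_j}(1+O(z))$. We call the $j$-th coordinate plane \emph{slot} $j$, with $j$ taken modulo $p$. Below $\eps\to0^+$, and $u\asymp v$ means that $u/v$ stays between two positive constants.

Consider rational maps $m_j$ from slot $j$ to slot $j+1$, depending on $\eps$, and radii
\[
r_0=\eps^x\quad(x>0),\qquad r_j=r_0^{\,n_0\cdots n_{j-1}}\quad(0<j<p).
\]
We say that a point \emph{escapes} if, after a bounded number of steps under the $m_j$, it has an image which tends to $\infty$ as $\eps\to0$, and until then it has size $o(r_j)$ whenever it is in slot $j$. We call $(m_j)$ a \emph{model} if the following hold.
\begin{description}
\item[(M1)] For each $c>0$, $m_j(z)=z^{n_j}(1+o(1))$ uniformly on $|z|\geqslant cr_j$.
\item[(M2)] The points of slot $0$ with $|z|\asymp r_0^N$ escape, uniformly.
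\item[(M3)] The origins of the slots and the finite critical values of the $m_j$ escape.
\end{description}
The poles of the model in $U_j$ are the finite poles of $m_j$.

\begin{lem}\label{lem:glue}
Given a model for each charged cycle, there is a weakly McMullen-like mapping whose pole data consists of the poles of the models.
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In each domain $U_j$ of a charged cycle, replace $g$ on $|z|\leqslant2r_j$ by
\[
F=\chi(|z|/r_j)\,m_j+(1-\chi(|z|/r_j))\,g,
\]
and put $F=g$ elsewhere. By (M1) and Cauchy's estimates, for small $\eps$ the map $F$ is quasiregular, and it is a local diffeomorphism on the annuli $Z_j=\{r_j\leqslant|z|\leqslant2r_j\}$. It is holomorphic off these annuli.

Within $p$ steps, a point of $Z_j$ reaches slot $0$ with $|z|\asymp r_0^N$. By (M2) it then falls into $U_\infty$ without meeting any of the annuli again, and from there on it follows $g$. The surgery principle gives a rational map $f=\varphi\circ F\circ\varphi^{-1}$.

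We have $F=g$ near $\Julia(g)$. Since repelling periodic points are dense in $\Julia(g)$, it follows that $K\subset\Julia(f)$. The successive preimages under $g$, along the cycle, of the circle $|z|=2r_0$ of slot $0$ stay outside the modified disks. So they also fall into $U_\infty$ under $F$, and they exhaust the $U_j$. The sides of the uncharged cycles are Fatou domains. On non-periodic domains $F=g$. Pulling back, we obtain \eqref{curves} in every side, and hence (i). Property (ii) is clear.

The set $U_j\cap F^{-1}(U_\infty)$ lies in $|z|<r_j$, where $F=m_j$. By (M3), the only possible critical value of $m_j$ in $U_\infty$ is $\infty$. So each component of this set is a disk containing exactly one pole, and its degree is the order of that pole. This is (iii).

A critical orbit coming from a non-periodic domain enters a charged cycle at a center. Hence (M3) gives (iv).
\end{proof}

We need four kinds of model. In each of them, $m_j(z)=z^{n_j}$ unless stated otherwise.

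\medskip\noindent\textbf{Model I: at most one pole in each $U_j$, and \eqref{star} holds.}
This is an explicit version of the surgery of \cite{GG}. By \eqref{star} there are numbers $y_j>0$ and $s_j$ with
\[
y_{j+1}<s_j,\qquad \mu_js_j<y_j\qquad(j\in\mathbb Z/p\mathbb Z).
\]
If $U_j$ has a pole, put
\[
m_j(z)=z^{n_j}+\eps^{d_j\mu_js_j}z^{-d_j}.
\]
The two terms are comparable for $|z|\asymp\eps^{s_j/n_j}$, and the finite critical values are $O(\eps^{s_j})$.

Take $x=y_0/N$. Since $y_{j+1}<n_jy_j$, we have $\eps^{y_j}=o(r_j)$ and $r_j^{n_j}\geqslant\eps^{y_{j+1}}$ for $0\leqslant j<p$. The second inequality gives (M1).

Consider a point of size $O(\eps^{y_j})$ in slot $j$. If $U_j$ has no pole, its image is $O(\eps^{y_{j+1}})$. If $U_j$ has a pole, its image has modulus at least a constant times $\eps^{d_j(\mu_js_j-y_j)}$, which tends to $\infty$. So all such points escape. This gives (M2) and (M3).

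\medskip\noindent\textbf{Model II: $n_0=N$, with one double pole or two simple poles in $U_0$.}
We insert at a small scale a quadratic map $h$ with both critical points in one cycle. Such a map also underlies the cubic example of Godillon \cite{God}. We require that the critical points be $w_1$ and $0$, and that
\[
\infty\mapsto w_1\mapsto0\mapsto\infty\qquad\text{or}\qquad
\infty\mapsto w_1\mapsto0\mapsto w_2\mapsto\infty .
\]
For the first cycle take $h(w)=(1-1/w)^2$, which has a double pole. For the second, conjugate $u\mapsto1+a/u^2$, where $(1+a)^2=-a$, by $w=1/(u-1-a)$. This map has two simple poles.

Write $n=n_0$ and put
\[
m_0(z)=z^n+\eps h(z/\eps),\qquad t=\eps^{(n-1)/(n+1)},\qquad r_0^{\,n}=\eps/t .
\]
Property (M1) holds because $\eps=o(r_0^n)$. In the coordinate $w=z/\eps$, the return map to slot $0$ is $H(w)=h(w)+t^{n+1}w^n$. If $|w|\asymp1/t$, the successive images of $w$ are
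\[
w_1+O(t),\qquad O(t^2),\qquad w_2+O(t^4)\ \ \text{(second cycle only)},
\]
followed by a point of modulus at least a constant times $t^{-4}$. Since $n\geqslant2$, we have $\eps t^{-4}\to\infty$. This gives (M2).

The map $H$ has $n+3$ finite critical points. They are $0$, one point $w_1+O(t^{n+1})$, and $n+1$ points with $|w|\asymp1/t$. Each lies at one of the stages just listed, which gives (M3).

\medskip\noindent\textbf{Model III: $N=2$, with simple poles in $U_{p-1}$ and $U_k$, where $k<p-1$ and $n_{p-1}=1$.}
The pole in $U_k$ serves to raise the local degree at the center. Let $\sigma_j=\eps^{n_0\cdots n_{j-1}}$, so that $\sigma_0=\eps$ and $\sigma_{p-1}=\eps^2$. Put
\[
m_k(z)=\frac{z^{n_k+1}}{z-\sigma_k},\qquad m_{p-1}(z)=z+\frac{\eps^4}{z},\qquad x=0.9 .
\]
Then $r_j=\sigma_j^{0.9}$, and (M1) holds. In the coordinates $z/\sigma_j$, the maps $m_0,\dots,m_{p-2}$ do not depend on $\eps$. Their composition fixes $0$ with local degree $2(n_k+1)/n_k\geqslant3$. So a point of size $O(\eps^{1.8})$ in slot $0$ reaches slot $p-1$ with size $O(\eps^{2+3\cdot0.8})=O(\eps^{4.4})$, and escapes. This gives (M2).

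The origins are mapped to the pole of $m_{p-1}$. The critical values of $m_{p-1}$ are $\pm2\eps^2$. The nonzero finite critical value of $m_k$ reaches slot $p-1$ as a fixed nonzero multiple of $\eps^2$, and then reaches slot $0$ with size $O(\eps^2)$. This gives (M3).

\medskip\noindent\textbf{Model IV: $N=2$, with two simple poles in $U_{p-1}$, where $n_{p-1}=1$.}
Put
\[
m_{p-1}(z)=\frac{z^2}{z-\eps^2}+\frac{\eps^9}{z},\qquad x=0.95 .
\]
Then $r_{p-1}=\eps^{1.9}$, and (M1) holds. The return map to slot $0$ is $z\mapsto m_{p-1}(z^2)$. For $y>11/6$ it sends points with $|z|\asymp\eps^y$ to points of modulus $\asymp\eps^{9-2y}$, and the points of size $O(\eps^5)$ escape. Thus the points with $y=1.9$ or $y=2$ escape, which includes (M2).

The map $m_{p-1}$ has four critical points. One is asymptotic to $2\eps^2$, and its value has modulus $\asymp\eps^2$. The other three have $|z|\asymp\eps^{11/3}$, and their values are $O(\eps^{16/3})$. This gives (M3).

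\medskip
These models realize some of the poles. The next lemma supplies the others.

\begin{lem}\label{lem:add}
Let $f$ be weakly McMullen-like of type $(g,\Pole)$. Let $U$ be either a domain of a charged cycle, or a non-periodic domain with $g(U)\neq U_\infty$. Let $\Pole'$ be obtained by adding to $U$ a pole of any order $k$. Then a weakly McMullen-like mapping of type $(g,\Pole')$ exists.
\end{lem}

\begin{proof}
We first choose a non-periodic Fatou domain $W\subset V=\varphi(U)$, with $f(W)\neq V_\infty$, whose orbit either falls into $V_\infty$ or avoids the charged cycles.

If $V$ meets $\Julia(f)$, then $f$ has a trap door, and the iterated preimages of this trap door accumulate at every point of $\Julia(f)$. We take for $W$ a component of such a preimage, of order at least $1$. If $V$ does not meet $\Julia(f)$, then $V$ and all its images are Fatou domains, so none of them is a side of a charged cycle. We then take $W=V$.

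The critical orbits have finitely many points in $W$. Choose coordinates with $\infty\in V_\infty$, and a disk $\Delta=\{|z|\leqslant3r\}\subset W$ which avoids these points and on which $f$ is univalent. With $\chi$ as in Lemma \ref{lem:glue}, put
\[
F(z)=f(z)+\lambda\,\chi(|z|/r)\,z^{-k}\quad\text{on }\Delta,
\]
and $F=f$ elsewhere. For small $\lambda\neq0$, the map $F$ is quasiregular and sends $\{r\leqslant|z|\leqslant3r\}$ into $f(W)$. Its new finite critical values tend to $f(0)\in f(W)$ as $\lambda\to0$. Orbits in $f(W)$ never return to $W$, so the surgery principle applies.

The old critical orbits and trap doors are unchanged. As in Lemma \ref{lem:glue}, there is one new trap door, of degree $k$. The choice of $W$ gives (iv).

It remains to check \eqref{curves}. Each Fatou domain of $f$ meets $\bigcup_{i\geqslant0}f^{-i}(\Delta)$ in finitely many disjoint closed disks. The complement of these disks in $\Fatou(f)$ is open and forward invariant, and $F=f$ on it. So it corresponds to a part of the Fatou set of the new map. A Jordan curve in $\Fatou(f)$ can be pushed outwards off the disks, and \eqref{curves} persists.
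\end{proof}

\begin{proof}[End of the proof of Theorem A]
Assume conditions 1 and 2. For each charged cycle we select some of its poles, and a model realizing them.

If one pole taken alone satisfies $1+n(U)/d<N$, we use Model I. Suppose that no pole does. A pole with $d\geqslant2$ can fail this inequality only when $d=n(U)=N=2$, and then Model II applies.

Otherwise all the poles of the cycle are simple, and by condition 2 there are at least two. Each lies in a domain with $n(U)=N$, or with $n(U)=1$ and $N=2$. At most one domain of the cycle has $n(U)=N$. If it has two poles, we use Model II. If not, some pole lies in a domain with $n(U)=1$, and $N=2$. We label this domain $U_{p-1}$, and use Model III or IV according to the position of a second pole.

Lemma \ref{lem:glue} realizes the selected poles, and Lemma \ref{lem:add} adds the remaining ones one at a time. If $g$ is hyperbolic, then at each stage all the critical orbits converge to attracting cycles.
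\end{proof}

\subsection{The prescribed route: Proof of Theorem B}

For sufficiency, apply Lemma \ref{lem:glue} to Model I with all the poles. The map $m_j$ is a rescaling of $w^{n_j}+w^{-d_j}$. For a large constant $C$, the set $m_j^{-1}(\{|z|<C\eps^{s_j}\})$ is therefore an annulus around the pole, containing the $n_j+d_j$ nonzero finite critical points. This gives (v). Every critical orbit has size $O(\eps^{y_j})$ when it first reaches a slot $j$ with a pole, and such points lie in the trap door. This gives (vi).

For necessity, the charged cycles are attracting by Theorem A. Let $(V_j)$ be one of them. Define $B_j\subset V_j$ to be the trap door if $V_j$ has a pole, and $V_j\cap f^{-1}(B_{j+1})$ otherwise. By (v) and (vi), the critical values of $f|_{V_j}$ lie in $B_{j+1}$, except for those coming from the trap door. So each $B_j$ is a simply connected domain, relatively compact in $V_j$. Let $R_j$ be the annulus between $\overline{B_j}$ and $\partial V_j$.

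If $V_j$ has no pole, then $R_j$ covers $R_{j+1}$ with degree $n_j$, so $\md R_j=\mu_j\md R_{j+1}$.

If $V_j$ has a pole, then $R_{j+1}$ has a preimage adjacent to $\partial V_j$, which is an annulus covering it with degree $n_j$. Let $Y$ be the disk $R_{j+1}\cup(\CC\setminus V_{j+1})$, and let $Y'$ be the component of $f^{-1}(Y)$ containing $B_j$. It is surrounded by that annulus. By Lemma \ref{lem:count}, $f:Y'\to Y$ has degree $d_j$. Its critical points are the $d_j-1$ critical points in $B_j$, so $Y'$ is a disk. Hence $Y'$ contains a second annulus, which surrounds $\overline{B_j}$ and covers $R_{j+1}$ with degree $d_j$.

These two annuli are disjoint and essential in $R_j$. Both miss the open set of points near $\partial Y'$ that are mapped into $B_{j+1}$. So Gr\"otzsch's inequality is strict, and $\md R_j>\mu_j\md R_{j+1}$. Multiplying around the cycle gives \eqref{star}. \qed

\section{An example and an application to cubic maps}\label{sec:ex}

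For $g(z)=z^2$, Model II needs no surgery. It gives a pole data that is excluded by the theorem of \cite{GG}.

\begin{pro}
For small $\eps>0$, the map $f_\eps(z)=z^2+\eps(1-\eps/z)^2$ is a weakly McMullen-like mapping for $z^2$ with one pole of order $2$. Its Julia set contains a Cantor set of circles.
\end{pro}

\begin{proof}
The computation in Model II shows that all the critical points, and the circle $|z|=\eps^{1/3}$, are attracted to $\infty$. For $|z|\geqslant\eps^{0.4}$ we have $f_\eps(z)=z^2(1+o(1))$. So the preimage of $\{\eps^{1/3}<|z|<2\}$ has a component compactly inside this annulus, covering it with degree $2$.

The points that stay in the annulus form a quasicircle $K$, near which $f_\eps$ is quasiconformally conjugate to $z^2$. Its outer side is the immediate basin of $\infty$. The successive preimages of $|z|=\eps^{1/3}$ in the annulus are Fatou curves converging to $K$ from inside. This proves (i), (ii) and (iv), and (iii) follows as in Lemma \ref{lem:glue}.

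For $\eps^{0.63}\leqslant|z|\leqslant\eps^{0.52}$ one finds
\[
f_\eps(z)-\eps\sim z^2,\qquad f_\eps^2(z)\sim z^4/\eps,\qquad f_\eps^3(z)\sim\eps^5/z^8 .
\]
Hence the annulus $\{\eps^{0.7}<|z|<2\}$ compactly contains two essential annuli with disjoint closures that cover it, one under $f_\eps$ with degree $2$ and one under $f_\eps^3$ with degree $8$. As in \cite{McM}, the points that never leave these two annuli under the two coverings form a Cantor set of Jordan curves. Their orbits are bounded, so they lie in $\Julia(f_\eps)$.
\end{proof}

The Julia set of a quadratic rational map is connected or a Cantor set. Hu and Etkin \cite{HE} proved the same, with one possible exception, for cubic maps whose critical points are all attracted to one fixed point. Proposition \ref{pro:obstruction} shows that there is no exception. The statement fails in degree $4$, as shown by $f_\eps$ and by the quartic example in \cite{GG}.

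\begin{thmC}
If all the critical points of a cubic rational map $f$ are attracted to one attracting fixed point, then $\Julia(f)$ is either connected or a Cantor set.
\end{thmC}

\begin{proof}
The map $f$ is hyperbolic, and the immediate basin $B$ of the fixed point is its only periodic Fatou domain. If $f|_B$ has degree $3$, then $B$ is completely invariant and contains all the critical points. In that case $\Julia(f)$ is a Cantor set \cite[\S9.8]{Bea}. So assume that $f|_B$ has degree $2$.

Suppose first that $B$ is not simply connected. Take a small disk $D_0$ around the fixed point, with $f(\overline{D_0})\subset D_0$, whose boundary is smooth and avoids the critical orbits. Let $D_m$ be the component of $f^{-m}(D_0)$ containing $D_0$. These domains exhaust $B$.

Let $D_{k+1}$ be the first one that is not a disk. It is an annulus, and it is the whole preimage of $D_k$ in $B$. Each of the two components of $B\setminus\overline{D_{k+1}}$ is then mapped conformally onto $B\setminus\overline{D_k}$. So for $m\geqslant k$, every boundary curve of $D_{m+1}$ is mapped injectively onto a boundary curve of $D_m$. Since $f$ is expanding near $\Julia(f)$, the maximal length of these curves tends to $0$. Hence $\CC\setminus B$ is totally disconnected, and $\Julia(f)$ is a Cantor set.

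Suppose now that $B$ is simply connected and that $\Julia(f)$ is disconnected. Let $K$ be the Julia component containing $\partial B$. It is invariant and is not a point. McMullen's theorem \cite[Theorem 3.4]{McM} says that, for such a component, $f$ is an extension of a rational map $g$ of degree at least $2$ with connected Julia set, with $\varphi(\Julia(g))=K$. Since $K\neq\Julia(f)$, the set $K$ is not completely invariant. By Lemma \ref{lem:count}, $\deg g=2$ and $\sum_Vd(V)=1$.

The domain $B$ is an invariant side with $n(B)=2$. So $\varphi^{-1}(B)$ is completely invariant under $g$, and contains exactly one critical point of $g$. The other critical point is not in $\Julia(g)$, because $f$ has none in $K$. Therefore $g$ has a second cycle of Fatou domains, and its degree $N$ is at most $2$.

The sides of this cycle contain no periodic Fatou domain of $f$. By Proposition \ref{pro:obstruction}, the sum of the $d(V)$ over the cycle equals $1$, and $N>n(V_0)+1\geqslant2$. This is a contradiction.
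\end{proof}

\end{document}
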